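\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\sF}{{\mathcal F}} \newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}} \newcommand{\sL}{{\mathcal L}}
\newcommand{\F}{{\mathbb F}} \newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}} \newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\bf A}} \newcommand{\bB}{{\bf B}} \newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}} \newcommand{\bE}{{\bf E}} \newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\inv}{inv} \DeclareMathOperator{\Nm}{N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{pink}{Pink's theorem}
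\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Splitting fields, trace fields and forms]
{On the trace fields and forms determined by\\ the splitting fields of a Zariski dense subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense subgroup of an absolutely almost simple group $G$ over a finitely generated field, and let $\sF$ be the compositum of the splitting fields of its generic elements. Pisolkar and Rajan proved that, with a few exceptions, the commensurability class of $\sF$ determines the type of $G$. We show that it also determines the trace field of $\Gamma$ (up to inseparability in positive characteristic). For $S$-arithmetic subgroups of split groups over number fields, the trace field and the Weyl group modulo its centre are complete invariants of this class. For non-split groups we give a local criterion. Among arithmetic lattices of a given type, $\sF$ determines the commensurability class in types $\bG_2$, $\bF_4$, $\bE_8$, leaves finitely many possibilities in each inner class when $-1$ is not in the Weyl group, and leaves infinitely many in every other type.
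\end{abstract}

\maketitle

\section{Introduction}

How much of a linear group can be read off from the eigenvalues of its elements? For lattices in Lie groups, this is the algebraic side of the problem of recovering a locally symmetric space from its spectrum.

G. Prasad and A. S. Rapinchuk \cite{PRwc} approached the question through weak commensurability, a relation which matches the eigenvalues of two groups element by element. In characteristic zero they showed that weakly commensurable, finitely generated, Zariski dense subgroups have the same trace field, and Weyl groups of the same order. V. Chernousov, A. Rapinchuk and I. Rapinchuk \cite{CRR} later showed that this relation also controls the places of bad reduction. In \cite{PRl}, Prasad and Rapinchuk allowed multiplicative relations among several eigenvalues, and applied their results, under Schanuel's conjecture, to the fields generated by lengths of closed geodesics.

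S. Pisolkar and C. S. Rajan \cite{PiR} considered a much coarser invariant, the field $\sF$ generated by the eigenvalues of all generic elements, taken up to commensurability. For two groups over the same finitely generated field, they proved that it determines the Killing--Cartan type, outside a list of `Weyl iso-trivial' pairs which they left undecided. They deduced a commensurability theorem for arithmetic subgroups of split groups, and asked for an extension to non-split groups and to $S$-arithmetic lattices.

In this paper we strengthen their theorem and take up both questions. Theorem \ref{main} says that $\sF$ determines the trace field as well. It holds in every characteristic, needs no common ground field, and allows the eigenvalues of all elements in place of the generic ones. For split groups nothing more is true: the trace field and the Weyl group modulo its centre are complete invariants (Corollary \ref{split}). In particular every Weyl iso-trivial pair is a real exception.

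For non-split groups over number fields, the answer depends on whether $-1$ lies in the Weyl group. If it does not, then $\sF$ controls the finite places where the group fails to be quasi-split, even when $\Gamma$ is not arithmetic (Theorem \ref{finite}). If it does, then for arithmetic lattices inner twisting at the finite places is invisible, and outside type $\bD_4$ we say explicitly when two lattices of the same type have commensurable fields (Theorem \ref{minusone}). This rests on a local criterion for $S$-arithmetic groups (Theorem \ref{criterion}). The cases we leave open are listed at the end of Section \ref{lattices}.

Our construction of generic elements adapts that of \cite{PRo}, which is based on work of R. Pink \cite{Pi}. The passage from composita of fields to subgroups of products of Weyl groups is taken from \cite{PiR}; see also \cite{GG}. We study these subgroups through their chief factors, as is customary in the theory of varieties of groups \cite{Ne}.

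\section{Generic elements}

All finitely generated fields will lie in a fixed algebraically closed field $\Omega$ of characteristic $p\geq0$, and $\sG_K=\Aut(\bar K/K)$. Let $G$ be a connected, absolutely almost simple group over an infinite, finitely generated field $K$. Only the adjoint representation is used, so we take $G$ to be adjoint. Let $\Phi$ be its root system, $Q\subset P$ the root and weight lattices, $W$ the Weyl group, and $A=\Aut(\Phi)$. A bar denotes \emph{reduction} modulo $\pm1$. Thus $\bar A=A/\{\pm1\}$ and $\bar W\simeq W/Z(W)$.

The action on the Dynkin diagram is a homomorphism $\ve:\sG_K\to A/W$, and we write $L$ for the fixed field of its kernel. A \emph{lift} is a continuous homomorphism $\theta:\sG_K\to A$ inducing $\ve$, and $K_\theta$ is the fixed field of its kernel. A \emph{twist} of $\theta$ is its product with a character $\sG_K\to\{\pm1\}$. The action on the characters of a maximal $K$-torus $T$ gives a lift $\theta_T$, unique up to $W$-conjugacy. We say that such a lift \emph{occurs} in $G$. The same words will be used over local fields.

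A lift is \emph{generic over} a field $M\supset K$ if $\theta(\sG_M)\supset W$. An element $\gamma\in G(K)$ is generic over $M$ if it is regular semisimple of infinite order, and the lift $\theta_\gamma$ attached to its connected centralizer is generic over $M$. For $M=K$ we simply say generic. Every Zariski dense subgroup $\Gamma\subset G(K)$ has elements of infinite order, since torsion in $G(K)$ is bounded. By \cite[Lemma 5.1, Theorem 2]{PRo}, it contains a finitely generated Zariski dense subgroup, and elements generic over any given finitely generated $M$.

\subsection{Fields generated by eigenvalues}
Let $K(\gamma)$ be the splitting field of the characteristic polynomial of $\Ad\gamma$. If $\gamma$ is generic, then $K(\gamma)=K_{\theta_\gamma}$ \cite[Proposition 1]{PiR}.

\begin{defn}
Let $\sF(\Gamma)$ be the compositum of the $K(\gamma)$ for generic $\gamma\in\Gamma$, and $\Theta(\Gamma)$ the set of $W$-conjugates of the corresponding lifts $\theta_\gamma$. Let $\sE(\Gamma)$ be the compositum of the $K(\gamma)$ for all $\gamma\in\Gamma$. The \emph{trace field} $k_\Gamma$ is generated over the prime field by the coefficients of the characteristic polynomials of all $\Ad\gamma$, $\gamma\in\Gamma$.
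\end{defn}

For $p=0$ this is the usual trace field. When two groups $\Gamma_i\subset G_i(K_i)$ are given, we write $\sF_i,\sE_i,\Theta_i,W_i,L_i$, and so on.

\subsection{A theorem of Pink, and conjugate generic elements}
We use \cite[Main Theorem 0.2]{Pi} in the following form; see also \cite[Section 5]{PRo}.

\begin{pink}
Let $F=\prod F_j$ be a finite product of non-archimedean local fields, and $G_j$ an absolutely simple adjoint group over $F_j$. Let $\Gamma\subset\prod G_j(F_j)$ be a relatively compact subgroup with Zariski dense projections. Then there are a closed semisimple subring $E\subset F$ over which $F$ is finite, an $E$-group $H$ with absolutely simple adjoint fibres, and a purely inseparable isogeny $\varphi:H_F\to(G_j)_j$, with the following properties. We have $\Gamma\subset\varphi(H(E))$, and the closure of $\Gamma$ contains the image of an open subgroup of $\widetilde H(E)$, where $\widetilde H$ is the simply connected cover.
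\end{pink}

For $g\in G$, put its semisimple part $g_s$ in a maximal torus. Let $f_s$ and $f_l$ be the polynomials $\prod(X-\alpha(g_s))$, taken over the short and the long roots respectively; in the simply laced case both products run over all roots. Put $\lambda(g)=(f_s,f_l)$. The coefficients are regular functions on $G$ defined over $K$.

Define an operator $\tau$ on such pairs as follows. If $p=0$, it is the identity. If $p>0$, it is the map $f\mapsto f^{(p)}$ raising all coefficients to the power $p$, except for $\bB_2,\bF_4$ with $p=2$ and $\bG_2$ with $p=3$, where $\tau(f_s,f_l)=(f_l,f_s^{(p)})$. By Chevalley's description of isogenies, an isogeny changes $\lambda$ by raising coefficients to powers of $p$ and perhaps exchanging the two polynomials. Moreover, for two isogenies from one group onto groups of the same type, the results differ by a fixed power of $\tau$.

\begin{proposition}\label{joint}
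Let $\Gamma\subset G(K)$ be Zariski dense and $\sigma\in\Aut(\Omega)$. Suppose there is no $m\in\Z$ such that $\sigma\lambda(\gamma)=\tau^m\lambda(\gamma)$ for all $\gamma\in\Gamma$. Then for any finitely generated field $M\supset K\sigma(K)$, there is a generic $\gamma\in\Gamma$ such that the image of $\sG_M$ under $(\theta_\gamma,\theta_{\sigma\gamma})$ contains $W\times W$.
\end{proposition}

\begin{proof}
If $p>0$, Zariski density gives $\gamma_1\in\Gamma$ such that $\lambda(\gamma_1)$ has a coefficient $t$ transcendental over $\F_p$. Then $\sigma\lambda(\gamma_1)=\tau^m\lambda(\gamma_1)$ for at most one $m$. So in any characteristic we can choose $\Lambda=(\lambda(\gamma_1),\lambda(\gamma_2))$ with $\sigma\Lambda\neq\tau^m\Lambda$ for all $m$. We may now assume that $\Gamma$ is finitely generated. Fix a regular semisimple $\gamma_0\in\Gamma$, and enlarge $M$ so that it splits the maximal tori containing $\gamma_0$ and $\sigma\gamma_0$. Choose a finitely generated ring $R$ with fraction field $M$, containing the coefficients of $\Lambda$ and $\sigma\Lambda$ and the matrix entries of $\Gamma$ and $\sigma\Gamma$.

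\emph{Step 1.} We construct embeddings $\iota$ of $R$ into the rings of integers of local fields $F$ with arbitrarily large residue fields. If $p=0$, take $F=\Q_\ell$ \cite[Proposition 2.1]{PRo}. If $p>0$, we require:
\begin{enumerate}
\item[(a)] $F$ is purely inseparable over any closed subfield containing $\iota t$ or $\iota\sigma t$;
\item[(b)] the residues of $\iota\Lambda$ and $\iota\sigma\Lambda$ lie in different orbits of $\tau$.
\end{enumerate}
Write $t=s^{p^a}$ and $\sigma t=s'^{p^b}$ with $s,s'\in M\setminus M^p$. After localizing, $s,s'\in R$, the scheme $\mathrm{Spec}\,R$ is smooth of some dimension $d$, and $ds,ds'$ vanish nowhere. By the Lang--Weil estimate it has at least $q^d/2$ points over $\F_q$ for infinitely many $q=p^f$.

Discard the points where $t$ or $\sigma t$ takes a value in a proper subfield of $\F_q$, and those where the values of $\Lambda$ and $\sigma\Lambda$ lie in one orbit of $\tau$. In the second case one value is carried to the other by $\tau^m$, with $m\geq0$ at most half the order of $\tau$ over $\F_q$. So every discarded point satisfies one of $O(f)$ non-trivial equations of degree $O(\sqrt q)$. There are $O(fq^{d-1/2})$ such points, and for large $q$ some point remains.

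The completed local ring at this point is $\F_q[[u_1,\dots,u_d]]$, where the $u_i\in R$ form a transcendence basis of $M$. Substitute for the $u_i$ algebraically independent elements of $z\F_q[[z]]$, with linear terms chosen so that the images of $s$ and $s'$ have non-zero linear terms. The resulting map $\iota:R\to\F_q[[z]]$ is injective, as it is injective on $\F_p[u_1,\dots,u_d]$. Each of $\iota s$, $\iota s'$ generates a dense subfield of $F=\F_q((z))$. This gives (a) and (b).

\emph{Step 2.} Take one such $\iota$ for each $(w,w')\in W\times W$, with residue fields of pairwise different orders. Embed $\Gamma$ in a product of $2|W|^2$ local groups by the maps $\iota$ and $\iota\sigma$, and apply Pink's theorem. Suppose the coordinate $\iota$ lies over the factor field $E_0$ of $E$. Then the coefficients of $\iota\Lambda$ lie in $E_0$, so $F/E_0$ is purely inseparable. The same holds for $\iota\sigma$.

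Two coordinates over the same $E_0$ therefore have residue fields of the same order, and must be $\iota$ and $\iota\sigma$. But then $\iota\Lambda$ and $\iota\sigma\Lambda$, regarded as tuples over $E_0$, differ by a power of $\tau$. This contradicts $\sigma\Lambda\neq\Lambda$ if $p=0$, and (b) if $p>0$. Hence $E=\prod E_j$ has one factor for each coordinate. Each fibre $H_j$ is split, because the torus containing the preimage of $\gamma_0$ splits over a purely inseparable extension of $E_j$.

\emph{Step 3.} The split group $\widetilde H_j$ has an unramified maximal torus with any prescribed Frobenius class in the Weyl group. Any open subgroup of $\widetilde H_j(E_j)$ meets this torus in a Zariski dense set. So the closure of $\Gamma$ contains an element whose coordinates at $\iota$ and $\iota\sigma$ are regular semisimple, with unramified tori of Frobenius classes $w$ and $w'$. We may also ask that no coordinate be killed by the exponent of the torsion in $G(K)$. These conditions are open \cite[Lemma 3.1]{PRo}, so they hold for some $\gamma\in\Gamma$. The image of $\sG_M$ in $W\times W$ meets every conjugacy class, and hence is the whole group.
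\end{proof}

\subsection{Generic tori over number fields}\label{tori}
Let $K$ be a number field, $\sG=\sG_K$, and $\sG_v$ a decomposition group at the place $v$. We need three known facts.
\begin{enumerate}
\item[(T1)] In a quasi-split group every lift occurs \cite{Gi,Ra}.
\item[(T2)] For finite $v$ there is a character $\kappa_v$ of $(P/Q)^{\sG_v}$, trivial exactly when $G$ is quasi-split at $v$, such that a lift $\theta_v$ occurs over $K_v$ if and only if $\kappa_v$ kills every weight fixed by $\theta_v$.
\item[(T3)] A generic lift occurs over $K$ if it occurs over every $K_v$.
\end{enumerate}
For (T2), write $G$ as the twist of its quasi-split inner form $G^*$ by a class $\xi$, and realize $\theta_v$ by a torus $T\subset G^*$. Then $\theta_v$ occurs in $G$ exactly when $\xi_v$ comes from $H^1(K_v,T)$. By Kneser's theorem $H^1(K_v,G^*)=H^2(K_v,Z)$, where $Z$ is the centre of the simply connected cover. So the condition is that $\xi_v$ vanish in $H^2(K_v,\widetilde T)$, where $\widetilde T$ is the preimage of $T$, and Tate duality gives (T2); see \cite[Chapter 6]{PlR}. Fact (T3) is a case of T.-Y. Lee's local-global principle for oriented embeddings of a torus which is anisotropic at some place \cite{Lee}. Here one takes a place whose Frobenius is a Coxeter element.

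\begin{proposition}\label{thin}
Let $\Gamma\subset G(K)$ be Zariski dense with $k_\Gamma=K$. For all but finitely many $v$ the following holds: for any finite extension $M/K$, every lift on $\sG_v$ is the restriction of a member of $\Theta(\Gamma)$ which is generic over $M$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is finitely generated. Consider the finite places where $G$ is quasi-split and $\Gamma$ is relatively compact. For any finite set of these, the ring $E$ in Pink's theorem contains $K$, and so is the product of the completions. Hence the closure of $\Gamma$ is open. Now argue as in Step 3 above, using (T1) at $v$, and one further place split completely in $ML$ for each conjugacy class of $W$.
\end{proof}

By an \emph{$S$-arithmetic group} we always mean a Zariski dense one, with $S$ finite and containing the archimedean places. It is \emph{arithmetic} if $S$ contains no other place. Its trace field is $K$ \cite[Lemma 2.6]{PRwc}. Let $\Sigma\supset S$ be a finite set of places outside which $G$ is quasi-split. Call a family of lifts $(\theta_v)_{v\in\Sigma}$ \emph{admissible} if each $\theta_v$ occurs over $K_v$, and some $\theta_v$ with $v\in S$ fixes a non-zero vector. We write $\theta_\Sigma$ for the family of restrictions of a global $\theta$.

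\begin{proposition}\label{adm}
Let $\Gamma$ be $S$-arithmetic. A generic lift $\theta$ lies in $\Theta(\Gamma)$ if and only if $\theta_\Sigma$ is admissible. Given a finite extension $M/K$, every admissible family is $W$-conjugate, place by place, to $\theta_\Sigma$ for some $\theta\in\Theta(\Gamma)$ generic over $M$.
\end{proposition}

\begin{proof}
If $\theta_T$ is generic, then $T$ is anisotropic and has no proper non-trivial $K$-subtorus. So its rational points of infinite order are regular. By Dirichlet's theorem, $T(K)\cap\Gamma$ has rank $\sum_{v\in S}\mathrm{rank}_{K_v}T$. The first assertion now follows from (T1) and (T3). The second follows from weak approximation for maximal tori \cite[Corollary 3.2]{PRwc}.
\end{proof}

\section{Main theorems and a reduction to Weyl groups}

We identify $\bA_3$ with $\bD_3$, and $\bC_2$ with $\bB_2$. Call two types \emph{Weyl equivalent} if they are equal, or both belong to one of the sets
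\[ \{\bB_n,\bC_n\}\ (n\text{ even}),\qquad \{\bB_n,\bC_n,\bD_n\}\ (n\geq3\text{ odd}),\qquad\{\bA_2,\bG_2\}.\]
This amounts to $\bar W_1\simeq\bar W_2$. Weyl equivalent root systems have the same linear group $A$, and either $W_1=W_2$ or one of them is the product of the other with $\{\pm1\}$.

\begin{theorem}\label{main}
For $i=1,2$, let $G_i$ be a connected, absolutely almost simple group over an infinite, finitely generated field $K_i\subset\Omega$, and let $\Gamma_i\subset G_i(K_i)$ be Zariski dense. Suppose that for some finitely generated field $M$,
\[ \sF_1\subset M\sE_2\quad\text{and}\quad \sF_2\subset M\sE_1 .\]
Then the types of $G_1$ and $G_2$ are Weyl equivalent, and the trace fields $k_{\Gamma_1}$ and $k_{\Gamma_2}$ have the same perfect closure. In particular, $k_{\Gamma_1}=k_{\Gamma_2}$ in characteristic zero.
\end{theorem}

Two fields are \emph{commensurable}, written $\sF_1\sim\sF_2$, if both are finite over their intersection. The hypothesis of the theorem holds if $\sF_1\sim\sF_2$ or $\sE_1\sim\sE_2$. Perfect closures cannot be avoided, since applying Frobenius to $\Gamma\subset PGL_n(K)$ does not change $\sF(\Gamma)$.

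\subsection{Forms and arithmetic lattices}\label{lattices}
By Theorem \ref{main}, $S$-arithmetic groups with commensurable fields are defined over the same number field. So let $G_1$ and $G_2$ be defined over a number field $K$. Recall that $-1\notin W$ exactly in types $\bA_n$ $(n\geq2)$, $\bD_{2m+1}$ and $\bE_6$.

\begin{theorem}\label{finite}
Let $\Gamma_1\subset G_1(K)$ be Zariski dense with trace field $K$. There is a finite set $\Sigma_0$ of places with the following property. If $-1\notin W_2$ and $\Gamma_2\subset G_2(K)$ is Zariski dense with $\sF_2\sim\sF_1$, then $G_2$ is quasi-split at every $v\notin\Sigma_0$ which is unramified in $L_2$. Consequently each inner class contains only finitely many such groups $G_2$, up to $K$-isomorphism.
\end{theorem}

To state the local criterion, we write $\bar A=U\rtimes B$ as follows.
\begin{itemize}
\item In types $\bB_n,\bC_n,\bD_n$ we have $A=V\rtimes S_n$, where $V=\F_2^n$ is the group of sign changes. Put $\Delta=\{\pm1\}\subset V$, $U=V/\Delta$ and $B=S_n$. For $\bD_4$ we exclude triality forms here, and replace $A$ by $W(\bB_4)$.
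\item In types $\bA_2,\bG_2$ we have $A=\Z/6\rtimes S_2$, with $S_2\subset W(\bA_2)$. Put $U=\Z/3$ and $B=S_2$.
\item In all other types put $U=1$ and $B=\bar A$.
\end{itemize}
A homomorphism to $\bar A$ is then a pair $(\rho,x)$, where $\rho$ is a homomorphism to $B$ and $x$ is a cocycle with values in $U$. Pairs with the same $\rho$ have a \emph{sum} $(\rho,x+x')$. By a \emph{conjugate} of a homomorphism to $\bar A$, or of a family of them, we mean its composite with a single automorphism of $\bar A$. This automorphism must be inner, except in type $\bA_5$, where any automorphism of $S_6$ is allowed.

Let $\Gamma_i\subset G_i(K)$ be $S_i$-arithmetic. Fix a finite set $\Sigma$ as in Section \ref{tori} which serves for both groups, and which contains a place not split in $L_i$ whenever $L_i\neq K$.

\begin{defn}
Let $\sL(\Gamma_i)$ be the set of all sums of one or more conjugates of reductions of admissible families for $\Gamma_i$.
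\end{defn}

This is a finite set, computed from the local groups at $\Sigma$. It is stable under taking conjugates, and under $\bar W$-conjugation at each place separately. Indeed $B$ acts additively, and conjugation by an element of $U$ adds a coboundary, which can be absorbed in one summand.

Call the types $\bA_1,\bB_2,\bB_4,\bC_4,\bD_4,\bF_4$ \emph{small}.

\begin{theorem}\label{criterion}
Let $\Gamma_i\subset G_i(K)$ be $S_i$-arithmetic groups of Weyl equivalent types, with $L_1=L_2$. If the types are not small, then
\[ \sF_1\sim\sF_2\iff\sL(\Gamma_1)=\sL(\Gamma_2). \]
Here the implication $\Rightarrow$ does not need $L_1=L_2$. The implication $\Leftarrow$ holds also for the small types, apart from triality forms.
\end{theorem}

\begin{corollary}\label{split}
Let $\Gamma_i$ be an $S_i$-arithmetic subgroup of a split group $G_i$ over a number field $K_i$. Then $\sF_1\sim\sF_2$ if and only if $K_1=K_2$ and $W_1/Z(W_1)\simeq W_2/Z(W_2)$.
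\end{corollary}

\begin{proof}
The conditions are necessary by Theorem \ref{main}. In a split group any family of lifts becomes admissible after a twist at one archimedean place, since the only archimedean lift without fixed vectors sends complex conjugation to $-1$. So $\sL(\Gamma_i)$ consists of the reductions of all families with values in $W_i$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{example}
The fields of $SL_4(\Z)$ and $Sp_6(\Z)$ are commensurable. So the pairs $(\bA_3,\bB_3)$ and $(\bA_3,\bC_3)$ have to be added to the exceptions in \cite[Theorem 2]{PiR}.
\end{example}

\begin{example}
Let $G_i=PGL_1(D_i)$ for central simple $K$-algebras $D_i$ of degree $n\geq5$, $n\neq6$. An admissible family is a family of \'etale algebras of degree $n$, in which the degrees of all factors are divisible by the local index. Hence $\sF_1\sim\sF_2$ if and only if $D_1$ and $D_2$ have the same index at every place, whatever $S_1$ and $S_2$ are.
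\end{example}

\begin{theorem}\label{minusone}
Let $\Gamma_i\subset G_i(K)$ be arithmetic groups of the same type, with $-1\in W$.
\begin{enumerate}
\item If $G_2$ is the twist of $G_1$ by a class in $H^1(K,G_1)$ which is trivial at all real places, then $\sF_1\sim\sF_2$.
\item The converse holds in types $\bG_2$, $\bF_4$, $\bE_8$, $\bC_n$ $(n\geq3)$, $\bB_{2m}$ and $\bD_{4m}$ $(m\geq2)$.
\item In the remaining types other than $\bD_4$, the following conditions are necessary and sufficient for $\sF_1\sim\sF_2$.
\begin{itemize}
\item $\bA_1$: no condition.
\item $\bB_2$: the groups are compact at the same real places.
\item $\bB_n$, $n$ odd: at each real place the groups are isomorphic, or are $SO(n+1,n)$ and $SO(n+2,n-1)$ in some order.
\item $\bD_{4m+2}$: $L_1=L_2$, and the groups are isomorphic at each real place.
\item $\bE_7$: at each real place the groups are isomorphic, or have real ranks $4$ and $7$ in some order; and either both or neither have an archimedean place where they split.
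\end{itemize}
\end{enumerate}
\end{theorem}

Arithmetic groups are commensurable, up to an isomorphism of the ambient groups, exactly when their number fields are equal and their adjoint groups are isomorphic over this field \cite[Proposition 2.5]{PRwc}. We obtain the following answer to the question of \cite{PiR} on non-split groups.

\begin{corollary}
Let $\Gamma_1$ be arithmetic. The arithmetic groups $\Gamma_2$ of the same type, over any number field, with $\sF_2\sim\sF_1$ form
\begin{enumerate}
\item a single commensurability class in types $\bG_2$, $\bF_4$, $\bE_8$;
\item finitely many classes for each $L_2$ in types $\bA_n$ $(n\geq2)$, $\bD_{2m+1}$, $\bE_6$;
\item infinitely many classes in every other type.
\end{enumerate}
\end{corollary}

\begin{proof}
The number fields agree by Theorem \ref{main}. Part (1) follows from Theorem \ref{minusone}(2) and the Hasse principle for simply connected groups, and (2) from Theorem \ref{finite}. In (3) the group $P/Q$ has exponent $2$. Given two finite places where $G_1$ splits, \cite[Proposition 2.6]{Ko} therefore gives a class in $H^1(K,G_1)$ which is non-trivial exactly at these two places. Apply Theorem \ref{minusone}(1).
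\end{proof}

\begin{remark}
We do not obtain a necessary and sufficient condition in three situations: non-split groups of type $\bD_4$; non-split groups of small type when $S_1\cup S_2$ contains finite places; and pairs with $L_1\neq L_2$ when one of the Weyl groups does not contain $-1$.
\end{remark}

\subsection{Reduction of Theorem \ref{main}}
The group theory needed for Theorem \ref{main} is the following. Part (1) extends \cite[Theorem 4]{PiR} from normal subgroups to arbitrary subgroups.

\begin{theorem}\label{groups}
Let $W_1,W_2$ be Weyl groups of irreducible root systems.
\begin{enumerate}
\item If each is a subquotient of a finite direct power of the other, then the types are Weyl equivalent.
\item Suppose the types are Weyl equivalent. Let $s$ be an automorphism of a finite group $X$. Let $N_1,\dots,N_r$ be $s$-stable normal subgroups with trivial intersection, such that each $X/N_j$ is a subquotient of $W_2$. Then there is no homomorphism $\theta:X\to W_1$ for which $(\theta,\theta s):X\to W_1\times W_1$ is surjective.
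\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $M$ so that it contains $K_1K_2$ and splits both groups, and let $M'$ be its perfect closure. For $\eta\in\Gamma_2$, the semisimple part of $\eta$ lies in a maximal $M'$-torus, so $\Gal(M'(\eta)/M')$ is a subquotient of $W_2$. If $\gamma\in\Gamma_1$ is generic over $M$, then $\Gal(M'(\gamma)/M')=W_1$, and by hypothesis
\begin{equation}\label{contain}
M'(\gamma)\subset M'(\eta_1)\cdots M'(\eta_r)
\end{equation}
for some $\eta_j\in\Gamma_2$. By symmetry and Theorem \ref{groups}(1), the types are Weyl equivalent.

Let $k$ be the perfect closure of $k_{\Gamma_2}$. The field $M_0=M'\cap\bar k$ is finite over $k$, and after a finite extension of $M$ it is Galois over $k$. The fields $M'$ and $\bar k$ are linearly disjoint over $M_0$.

Suppose some $\sigma\in\Aut(\Omega/k)$ satisfies the hypothesis of Proposition \ref{joint} for $\Gamma_1$. Let $\gamma$ be the element it provides for the field $M\sigma(M)$, and choose $\eta_j$ as in (\ref{contain}). The splitting field $M_j$ over $M_0$ of the characteristic polynomial of $\Ad\eta_j$ is Galois over $k$. Hence conjugation by $\sigma$ is an automorphism of $X=\Gal(M_1\cdots M_r/M_0)$ which preserves the kernel of each map to $\Gal(M_j/M_0)=\Gal(M'(\eta_j)/M')$. By linear disjointness, $M'(\gamma)=M'M''$ for a $W_1$-extension $M''$ of $M_0$ inside $M_1\cdots M_r$. By the choice of $\gamma$, the field $M''\sigma(M'')$ has Galois group $W_1\times W_1$ after composition with $M'\sigma(M')$, and so also over $M_0$. This contradicts Theorem \ref{groups}(2).

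Thus each $\sigma\in\Aut(\Omega/k)$ acts on all $\lambda(\gamma)$, $\gamma\in\Gamma_1$, as a power $\tau^m$. We claim that it acts trivially. This is clear if $p=0$, so let $p>0$. If a coefficient $t$ of some $\lambda(\gamma)$ were transcendental over $k$, its orbit would contain all $t+c$ with $c\in\bar\F_p$. Two of these elements would then differ by a power of Frobenius, which is impossible. So all coefficients have finite orbits. One of them is transcendental over $\F_p$, and this forces $m=0$.

It follows that $k_{\Gamma_1}\subset k$, and we conclude by symmetry.
\end{proof}

\section{Chief factors of Weyl groups}

\begin{lemma}\label{chief}
Let $\psi$ be a surjection from a profinite group $X$ to a finite group with a unique minimal normal subgroup $C$. Let $N_1,\dots,N_r$ be open normal subgroups whose intersection lies in $\ker\psi$. Let $J$ be the set of $j$ such that $C$, as a group with $X$-action, is a chief factor of $X/N_j$. Then $J\neq\emptyset$ and $\bigcap_{j\in J}N_j\subset\ker\psi$.
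\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the intersections over $j\in J$ and $j\notin J$, an empty intersection being $X$. By the Jordan--H\"older theorem with operators, $C$ is not a chief factor of $X/N'$, nor of its normal subgroup $N/(N\cap N')$. So the normal subgroup $\psi(N)$ does not contain $C$, and is trivial.
\end{proof}

\subsection{Orthogonal groups}
Let $n\geq3$, and let $V_e\subset V$ be the even subspace, so that $W(\bD_n)=V_e\rtimes S_n$. The $S_n$-submodules of $V$ are $0,\Delta,V_e,V$. Hence $U=V/\Delta$ has a unique minimal submodule $C$, the image of $V_e$. It is absolutely simple, and faithful for $n\neq4$. We have $U=C$ for odd $n$, and $U/C=\F_2$ for even $n$.

Over a field $K$ of characteristic zero, a homomorphism $(\rho,y):\sG_K\to V\rtimes S_n$ gives an \'etale algebra $E=\prod E_i$ of degree $n$ and a class $d=(d_i)\in H^1(K,V)=E^*/E^{*2}$. We denote it by $(E,d)$. Twisting multiplies $d$ by an element of $K^*$, and sums correspond to products of the classes $d$. In type $\bD_n$, the character $\ve$ corresponds to the norm $\Nm d$. The fixed vectors in $\R^n$ have a basis indexed by the $i$ with $d_i=1$; the basis vector has entries $\pm1$ on the $i$-th orbit of $\rho$ and $0$ elsewhere.

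\begin{lemma}\label{h1}
A class in $H^1(S_n,V/\Delta)$ which vanishes on all cyclic subgroups is zero. If $n\neq4$, then $H^1(S_n,V/\Delta)=0$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, the connecting map identifies this group with the kernel of $H^2(S_n,\F_2)\to H^2(S_{n-1},\F_2)$. Under either hypothesis, we obtain a central extension of $S_n$ in which transpositions and products of two disjoint transpositions lift to involutions. In such an extension, lifts of the Coxeter generators satisfy the Coxeter relations once their signs are adjusted. So it splits.
\end{proof}

\subsection{The other groups}\label{others}
Let $K_4\subset S_4$ be the Klein group, and $O=V_e\rtimes K_4\subset W(\bD_4)$. This is an extraspecial group of order $32$ with centre $\Delta$, normal in $W(\bF_4)=\Aut(\bD_4)$. The quotient is $S_3\times S_3$, with first factor $W(\bD_4)/O$. It acts on $O/\Delta$ by the tensor product of the two-dimensional simple modules. This module is simple already for $S_3\times\Z/3$.

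In types $\bA_{n-1}$ $(n\geq5)$, $\bE_6$, $\bE_7$, $\bE_8$, the group $\bar W=\bar A$ is almost simple. Its socle $C$ is $\Alt_n$, $U_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$ respectively, and all automorphisms of $\bar A$ are inner except for $S_6$. In types $\bA_2,\bG_2$ put $C=U$.

Thus in every type which is not small, $C$ is the unique minimal normal subgroup of both $\bar W$ and $\bar A$. These groups have trivial centre, and they act on $C$ through a faithful action of $B$.

\subsection{Proof of Theorem \ref{groups}}
(1) Every chief factor of $W_1$, together with the group of automorphisms induced on it, is a chief factor of a subgroup of $W_2$, and conversely. The two groups also have the same exponent and, if solvable, the same derived length.

The solvable Weyl groups have the following exponents \cite[Section 5]{PiR}: $2$ for $\bA_1$; $4$ for $\bB_2$; $6$ for $\bA_2,\bG_2$; $12$ for $\bA_3,\bB_3,\bD_4$; and $24$ for $\bB_4,\bF_4$. The derived length is $3$ for $\bA_3,\bB_3$ and $4$ for $\bD_4$. The group $W(\bF_4)$ has a chief factor of order $16$, whereas $W(\bB_4)$ has a normal series with factors of order at most $4$. This settles the solvable case.

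Otherwise each $W_i$ has one non-abelian chief factor. These are subquotients of one another, and so are isomorphic. It remains to separate $S_n$, $W(\bD_n)$ and $W(\bB_n)$ for $n\geq5$. The last two have an abelian chief factor on which they induce $S_n$, and no subgroup of $S_n$ has one.

Finally let $n$ be even, and suppose that a subgroup $X\subset W(\bD_n)^r$ has a surjection $\psi$ to $U\rtimes S_n$. By Lemma \ref{chief} we may assume that every projection $X_j$ of $X$ has $C$ as a chief factor. The normal $2$-subgroup $X_j\cap V$ acts trivially on this factor. So $X_j$ maps onto $S_n$, and the kernel of $X\to X_j\to S_n$ is the centralizer $N$ of $C$ in $X$. Therefore $N\subset V_e^r$, and $N/(N\cap\Delta^r)$ is a semisimple $X$-module. The central subgroup $N\cap\Delta^r$ is killed by $\psi$. But $\psi(N)=U$ is not semisimple, a contradiction.

(2) Suppose $(\theta,\theta s)$ is surjective. In type $\bA_1$ each $X/N_j$ has order at most $2$, so $s$ is trivial, which is absurd. In type $\bB_2$ the commutator subgroup of each $X/N_j$ has order at most $2$. So $s$ is trivial on $[X,X]$, although this group maps onto $[W_1,W_1]^2$.

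In every other type $W_1$ has a non-central chief factor $C'$ with $|C'|^2\nmid|W_2|$. Take the non-abelian factor if there is one, the factor of order $16$ for $\bF_4$, and the factor of order $3$ otherwise. Through $\theta$ and $\theta s$ it gives two chief factors of $X$, which are not isomorphic since their centralizers differ. The first occurs in some $X/N_j$. Since $N_j$ is $s$-stable, so does the second. Hence $|C'|^2$ divides $|W_2|$, a contradiction. \qed

\section{Proofs of Theorems \ref{finite} and \ref{criterion}}

From now on $K$ is a number field. If $\sF_1\sim\sF_2$, then $\sF_1\subset M\sF_2$ for a finite Galois extension $M/K$.

\subsection{Necessity}

\begin{proposition}\label{transfer}
Let $\Gamma_i\subset G_i(K)$ be Zariski dense, of Weyl equivalent types which are not small, with $\sF_1\subset M\sF_2$. If $\theta\in\Theta_1$ is generic over $M$, then $\bar\theta$ is a sum of conjugates of reductions of members of $\Theta_2$.
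\end{proposition}

\begin{proof}
There are finitely many $\theta_j\in\Theta_2$ with $\sG_M\cap\bigcap\ker\theta_j\subset\ker\theta$. Apply Lemma \ref{chief} to $\bar\theta$. Since $\sG_M$ acts non-trivially on $C$, we can drop $\sG_M$, and assume that $C$ is a chief factor of every $\theta_j(\sG)$. As $\bar\theta(\sG)$ has trivial centre, $\bar\theta$ vanishes on $\bigcap\ker\bar\theta_j$.

Write $\bar\theta=(\rho,x)$ and $\bar\theta_j=(\rho_j,x_j)$. The group $\theta_j(\sG)$ has only one chief factor of order $|C|$, namely $C$ with the action given by $\rho_j$. So $\rho_j$ and $\rho$ differ by an automorphism of $B$ induced by an automorphism of $C$. This is inner unless $B=S_6$. If $B=S_6$ and $U\neq1$ it is again inner, since a $3$-cycle has non-zero fixed vectors in $C$ and a product of two disjoint $3$-cycles has none. After passing to conjugates we have $\rho_j=\rho$. This finishes the proof when $U=1$.

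Otherwise let $N=\ker\rho$ and $N_0=[N,\sG]$. On $N_0$, the cocycles $x$ and $x_j$ are $\sG$-homomorphisms to the absolutely simple module $C$, and $x$ vanishes on the common kernel of the $x_j$. So $x'=x-\sum n_jx_j$ vanishes on $N_0$ for suitable integers $n_j$, which we may take to be positive. Then $x'(N)\subset U^B=0$, so $x'$ is inflated from $B$. Now $H^1(B,U)=0$, by Lemma \ref{h1} or because the orders are coprime. Thus $x'$ is a coboundary, and we absorb it in one summand.
\end{proof}

Restricting to $\Sigma$ and using Proposition \ref{adm}, we get $\sL(\Gamma_1)\subset\sL(\Gamma_2)$. By symmetry, this proves the implication $\Rightarrow$ of Theorem \ref{criterion}.

In type $\bD_{2m}$, $m\geq3$, the character $\ve$ is the composite of $x$ with $U\to U/C$. The proposition shows that $\ve_1$ is a multiple of $\ve_2$, and conversely. Hence
\begin{equation}\label{inner}
\sF_1\sim\sF_2\ \Longrightarrow\ L_1=L_2\qquad(\text{type }\bD_{2m},\ m\geq3).
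\end{equation}

\subsection{Proof of Theorem \ref{finite}}
Let $\Sigma_0$ consist of the archimedean places, those dividing $6$, and those excluded by Proposition \ref{thin} for $\Gamma_1$. By Theorem \ref{main} the types are Weyl equivalent, and $A=W_2\times\{\pm1\}$. Let $v\notin\Sigma_0$ be unramified in $L_2$. Every homomorphism $\psi:\sG_v\to\bar A$ is the reduction of a lift for $G_1$. By Propositions \ref{thin} and \ref{transfer}, $\psi$ is a sum of conjugates of reductions of lifts occurring in $G_2$ over $K_v$.

Suppose that the character $\kappa_v$ of $G_2$ is non-trivial. Using (T2), we exhibit a $\psi$ which is not such a sum. Write $\ve_v$ for the restriction of $\ve_2$. A lift for $G_2$ is determined by its reduction. If $\ve_v\neq1$, then $(P/Q)^{\sG_v}$ is the $2$-torsion of $P/Q$, so the type is $\bA_n$ or $\bD_n$ with $n$ odd.

\emph{The case $U=1$.} If $\ve_v=1$, take $\psi$ trivial. Otherwise the type is $\bA_{2m-1}$. Take $\psi$ unramified, with Frobenius $w=(1\,2\cdots 2m-2)(2m-1\ \,2m)$. The class of $w$ is stable under all automorphisms of $S_{2m}$. The lift sends Frobenius to $-w$, which fixes the weight $\frac12(1,-1,\dots,1,-1)$, of order $2$ in $P/Q$. So it does not occur.

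\emph{Type $\bA_2$.} Take $\psi=(\rho,0)$ with $\rho$ ramified. As $v\nmid6$, any homomorphism $\sG_v\to S_3$ with sign $\rho$ has image of order $2$. It fixes a weight outside $Q$, and does not occur.

\emph{Type $\bD_n$, $n\geq3$ odd.} If $\ve_v=1$, let $\rho$ correspond to the unramified field $E$ of degree $n$. The norm is injective on $E^*/E^{*2}$, so every lift $(E,d)$ has $d=1$. It fixes a half-spin weight, which generates $P/Q$, and so does not occur.

If $\ve_v\neq1$, it corresponds to the class $\delta$ of a non-square unit. Take $E=K_v\times E'$ with $E'$ unramified of degree $n-1$. A lift has $d=(\delta\Nm d',d')$, and $\Nm d'$ takes exactly the values $1$ and $\delta$. If $\Nm d'=\delta$, the lift fixes the first coordinate vector, which has order $2$ in $P/Q$, and so does not occur. The condition $\Nm d'=1$ is preserved by twists, conjugates and sums. So we may take for $\psi$ the reduction of a lift with $\Nm d'=\delta$.

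Hence $G_2$ is quasi-split at $v$. The last assertion of the theorem follows from the Hasse principle for adjoint groups and the finiteness of local Galois cohomology \cite[Chapter 6]{PlR}. \qed

\subsection{Sufficiency}
Let $K^{(2)}$ be the compositum of the quadratic extensions of $K$. In this subsection the $\Gamma_i$ are $S_i$-arithmetic, the types are Weyl equivalent, $L_1=L_2$, and triality forms are excluded.

\begin{proposition}\label{suff}
Let $\theta$ be a generic lift for $G_1$ with $\bar\theta_\Sigma\in\sL(\Gamma_2)$. Then $K_\theta\subset K^{(2)}\sF_2$. If $-1\notin W_1=W_2$, then $K_\theta\subset\sF_2$.
\end{proposition}

\begin{proof}
Suppose $U=1$. After composing $\theta$ with an automorphism of $A$ preserving $W$, we have $\theta_v=\chi_v\theta_v'$ for quadratic characters $\chi_v$ and a family $(\theta'_v)$ admissible for $\Gamma_2$. If $-1\notin W$, then all $\chi_v$ are trivial, and $\theta\in\Theta_2$. Otherwise choose a global quadratic character $\chi$ with these restrictions which does not factor through $\theta$. Then $\chi\theta$ is generic and lies in $\Theta_2$.

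Suppose $U\neq1$. Let $\widetilde U\subset A$ be the preimage of $U$, let $Y=\widetilde U\cap W_2$, and let $e:\widetilde U\to\widetilde U/Y=A/W_2$ be the projection. Write $\theta=(\rho,y)$, with $y$ a cocycle in $\widetilde U$. Since $\rho$ is surjective, the map
\begin{equation}\label{wa}
H^1(K,Y)\longrightarrow\prod_{v\in\Sigma'}H^1(K_v,Y)
\end{equation}
is surjective for every finite set $\Sigma'$. For the modules $V$ and $\Z/2$ this follows from Kummer theory. For $V_e$ and $\Z/3$, by Poitou--Tate duality and Chebotarev's theorem \cite[Section 9.2]{NSW}, it suffices that $H^1$ of the finite Galois group splitting the dual module be detected on cyclic subgroups. This holds by Lemma \ref{h1} for $V_e$, and because the orders are coprime for $\Z/3$.

By hypothesis $y_\Sigma=\chi_\Sigma+\sum_j y_{j,\Sigma}$. Here $\chi$ is a global character with values in $\{\pm1\}\subset\widetilde U$, and each $(\rho_\Sigma,y_{j,\Sigma})$ is $A$-conjugate to an admissible family for $\Gamma_2$. Some global cocycle has image $\ve_2$ under $e$: take $0$ if $L_2=K$, and $y$ otherwise. So (\ref{wa}) gives global cocycles $y_j$ with $e(y_j)=\ve_2$, which agree with $y_{j,\Sigma}$ up to coboundaries of $Y$.

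Put $z=y-\chi-\sum y_j$. The character $e(z)$ is trivial at $\Sigma$. If $-1\notin Y$, we make it trivial by altering $\chi$. If $-1\in Y$, it is a multiple of $\ve_2$, and so is trivial by the choice of $\Sigma$. Replacing $y_1$ by $y_1+z$, we get $y=\chi+\sum y_j$.

It remains to make the summands generic. For each $u\in Y$ choose two places outside $\Sigma$ at which $\rho$ and all $y_j$ are trivial. By (\ref{wa}) there are cocycles $z',z''$ in $Y$, whose classes are trivial at $\Sigma$, and which are unramified at these two places with Frobenius values $(u,0)$ and $(0,u)$. Then the three homomorphisms
\[ (\rho,y_j+z'),\qquad(\rho,y_j+z''),\qquad(\rho,y_j+z'+z'')\]
have images containing $Y$. Modulo $Y$ they equal $(\rho,\ve_2)$, whose image contains $B$ because $\theta$ is generic. So they are generic, and by Proposition \ref{adm} they are $A$-conjugate to members of $\Theta_2$. Their common kernel is killed by $(\rho,y_j)$. Therefore $K_\theta\subset K_\chi\sF_2$.

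If $-1\notin W_1=W_2$, applying $e$ shows that $\chi$ is a multiple of $\ve_2$. Then $K_\chi\subset L_2\subset\sF_2$.
\end{proof}

\begin{lemma}\label{quad}
If $\Gamma$ is $S$-arithmetic and $-1\in W$ (triality forms included), then $K^{(2)}\sF(\Gamma)$ is finite over $\sF(\Gamma)$. The same conclusion holds for $\Gamma_2$ if $-1\in W_1$, $-1\notin W_2$ and $\sL(\Gamma_1)=\sL(\Gamma_2)$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta(\Gamma)$. A quadratic character $\chi$ trivial at $\Sigma$ either factors through $\theta$, or satisfies $\chi\theta\in\Theta(\Gamma)$. In both cases $K_\chi\subset\sF(\Gamma)$. These characters have finite index among all quadratic characters.

For the second assertion, let $\rho:\sG\to B$ be a surjection such that $\rho_\Sigma$ underlies a member of $\sL(\Gamma_2)$. Since $L_2=K$, the construction in the last proof gives $K_\rho\subset\sF_2$. It is enough to show that the sign characters of such $\rho$ include all non-trivial quadratic characters with some fixed behaviour at $\Sigma$. If $G_1$ has type $\bG_2$, there is an admissible family with values in $\{\pm1\}$, so any $\rho\neq1$ trivial at $\Sigma$ will do.

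Let $G_1$ have type $\bB_n$ or $\bC_n$, with $n$ odd. There is an admissible family with $E_v=E_v'\times K_v^{n-2}$ for all $v$, as one checks by (T2) and the list in Section \ref{classical}. At a non-complex place, take $E_v=K_v^n$ and all $d_i\neq1$. If $K$ has no complex place, alter this at one place of $S_1$ where $G_1$ is isotropic. There, for $\bB_n$ put $d_1=1$, and for $\bC_n$ let $E_v'$ be a field in which $d=1$.

Let $a\in K$ be a non-square with $K(\sqrt a)\otimes K_v\simeq E'_v$ for $v\in\Sigma$. J.-F. Mestre \cite{Me} proved that for $f$ in a dense open set of monic polynomials of odd degree $n$, there is $g\in K[X]$ of smaller degree such that $f-Tg$ has Galois group $\Alt_n$ over $\bar K(T)$. Choose such an $f$ with $K[X]/(f)\simeq K(\sqrt a)\times K^{n-2}$. Then $f-Tg$ has discriminant $a$ modulo squares, and Galois group $S_n$ over $K(T)$. Hilbert's irreducibility theorem, with $T$ close to $0$ at $\Sigma$, gives the required $\rho$.
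\end{proof}

Suppose now that $\sL(\Gamma_1)=\sL(\Gamma_2)$. If neither Weyl group contains $-1$, then $\sF_1=\sF_2$. Otherwise $K^{(2)}\sF_1=K^{(2)}\sF_2$ is finite over both fields, which are Galois over $K$. In either case $\sF_1\sim\sF_2$, and Theorem \ref{criterion} is proved.

\section{Proof of Theorem \ref{minusone}: finite places}

Assume that $-1\in W$. We first leave aside triality forms.

\begin{lemma}\label{invisible}
Let $v$ be finite. The reduction of any lift $\theta_v$ is a sum of an odd number of reductions of lifts which occur in $G$ over $K_v$.
\end{lemma}

\begin{proof}
By (T2), a lift occurs if all its fixed weights lie in $Q$. This is automatic for $\bG_2,\bF_4,\bE_8$. For $\bA_1$ and $\bE_7$, two elements of $P\setminus Q$ are never orthogonal, while vectors fixed by different twists of $\theta_v$ are orthogonal. So at most one twist fails to occur.

In the other types write $\theta_v=(E,d)$ and $D=K_v^*/K_v^{*2}$. The groups $D$ and $E_i^*/E_i^{*2}$ have order at least $4$. Hence each of their elements is a product of any prescribed number $\geq2$ of non-trivial elements. For $\bB_n$ and $\bC_n$, it follows that $d$ is a product of three classes with all components non-trivial. These have no fixed weights.

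For $\bD_n$, with $n$ even, call $d$ \emph{good} if $d\neq1$ and $d_i\neq1$ for every $E_i$ of odd degree. The fixed weights of a good class lie in $Q$. It suffices to write $d$ as a product of an odd number of twists of good classes of norm $\Nm d$. Let $E_1,\dots,E_k$ be the factors of odd degree; $k$ is even.

If $k=0$, only $d=1$ needs attention. If some $a\in D$ is non-trivial in $E^*/E^{*2}$, then $d$ is a twist of the good class $a$. Otherwise all norms from $E$ are squares, by the non-degeneracy of the Hilbert symbol, and we write $1$ as a product of three non-trivial classes.

If $k\geq2$, multiply $d_1,\dots,d_k$ by elements $a_i\in D$ with $\prod a_i=1$. This preserves the norm. Since $D$ injects into $E_i^*/E_i^{*2}$ for $i\leq k$, there are $b_i\in D$ such that the result is good whenever $a_i\neq b_i$ for all $i$. Call such tuples permitted. If $k=2$, the twist of $d$ by any $a\neq b_1,b_2$ is good. If $k\geq4$, put $c_i=a_ib_i$. Given $i\neq j$ and $c\neq1$, there is a permitted tuple with $c_ic_j=c$. Exchanging $c_i$ and $c_j$ gives another, in which $a_i$ and $a_j$ are multiplied by $c$. So the quotients of permitted tuples generate the group of all tuples with product $1$. Hence the trivial tuple is a product of an odd number of permitted ones.
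\end{proof}

Repeating a summand twice does not change a sum in these types, so the odd number may be taken the same at all finite places of $\Sigma$. Therefore:
\begin{equation}\label{star}
\parbox{0.85\textwidth}{for arithmetic $\Gamma$, the set $\sL(\Gamma)$ does not change if, in the definition of an admissible family, we allow all lifts at the finite places.}
\end{equation}
With Theorem \ref{criterion}, this proves Theorem \ref{minusone}(1) for all but triality forms, which are treated in Section \ref{triality}. In type $\bA_1$ the group $\bar A$ is trivial, so Theorem \ref{criterion} gives $\sF_1\sim\sF_2$ without any condition.

\section{Proof of Theorem \ref{minusone}: real places}

At a real place we identify a lift with the image of the complex conjugation $c$. We use the classification of real Cartan subalgebras \cite{Su}. Note that any lift other than $-1$ which occurs at a real place is part of an admissible family.

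\subsection{Classical types of rank $3$ or at least $5$}\label{classical}
An involution in $V\rtimes S_n$ has a signature $(a,b,r)$: it fixes $a$ coordinates, negates $b$, and has $r$ transpositions. The following signatures occur.
\begin{itemize}
\item In $SO(p,q)$, $p\geq q$: those with $a+2r\leq q$, subject to $a\equiv q\pmod 2$ if $p+q$ is even.
\item In $Sp(p,q)$, $p\geq q$: those with $a=0$ and $r\leq q$. In $Sp_{2n}(\R)$: all.
\item In $SO^*(2n)$: those with $a=0$. Only one of the two $W$-classes with $2r=n$ occurs.
\end{itemize}
Let $r_1$ be the largest $r$ that occurs. Let $r_2$ be the largest that occurs with $ab\neq0$, or $-1$ if there is none. The condition $ab=0$ says that $d\in\R^*E^{*2}$, and it is preserved by sums. So $\sL(\Gamma)$ determines $r_1$ and $r_2$ at each real place.

For $SO(p,q)$ we have $r_1=\lfloor q/2\rfloor$, and $r_1+r_2=q-1$ if $q<n$. For $Sp(p,q)$ the pair is $(q,-1)$, and for $SO^*(2n)$ with $n$ even it is $(n/2,-1)$. Split forms have $r_2\geq0$. So within each of the types $\bB_n$, $\bC_n$, $\bD_{2m}$, the pair determines the real form. The one exception is $q=n-1,n$ in type $\bB_n$ with $n$ odd. Together with (\ref{inner}), this proves the necessity statements for these types, except for $\bD_{4m}$.

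\emph{Type $\bB_n$, $n$ odd.} For every involution $w$, one of $\pm w$ occurs in $SO(n+2,n-1)$. So this group and the split group give the same non-trivial reductions. In both groups, the trivial reduction is the sum of three reductions of lifts with fixed vectors, namely with $r=0$ and $a=1,1,2$. By (\ref{star}), exchanging the two forms does not alter $\sL(\Gamma)$.

\emph{Type $\bD_n$, $n\geq6$ even.} Suppose $L_1=L_2$ and the real forms agree. Write $G_i$ as the twist of a quasi-split group $G^*$ by a class $\xi_i$. Since $SO(p,q)$ has an outer automorphism over $\R$, we have $\xi_{1,v}=\xi_{2,v}$ at all real places outside the set $R$ where the form is $SO^*(2n)$.

For $v\in R$ there are two possible classes, exchanged by the diagram automorphism. They are told apart by the $W$-class of involutions with $2r=n$ that occurs. The sign vector of such an involution is constant on each transposition. Its $W$-class is given by the parity $o$ of the number of transpositions which carry a sign change. Negation adds $n/2$ to $o$.

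If $n\equiv2\pmod4$, the two classes have the same reductions, and $\sL(\Gamma_1)=\sL(\Gamma_2)$ by (\ref{star}). If $4\mid n$, then $o$ is defined on reductions and is additive in sums. Let $o_i\in\F_2^R$ be the vector given by $\xi_i$. On the members of $\sL(\Gamma_i)$ with $2r=n$ at all places of $R$, the values of $o$ fill the span of $o_i$ and $(1,\dots,1)$. So $\sF_1\sim\sF_2$ implies $o_1\equiv o_2$ modulo $(1,\dots,1)$. After applying the diagram automorphism to $\xi_2$ if necessary, $\xi_1$ and $\xi_2$ agree at all real places, as required.

\subsection{$\bE_7$ and $\bE_8$}
Here $U=1$. The archimedean part of $\sL(\Gamma)$ is the product of the local sets of reductions, with the trivial family removed unless $G$ splits at some archimedean place. Each of the two Weyl groups has ten classes of elements of order at most $2$.

For $\bE_8$ they give six classes modulo sign, since the two classes of trace zero are stable under negation. All six occur in the split form, between two and five in the form of real rank $4$ (which has five classes of Cartan subalgebras), and one in the compact form. So the real form is determined.

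For $\bE_7$ there are five classes modulo sign. The forms of real rank $0$, $3$, $7$ give $1$, $4$, $5$ of them. In the form of rank $4$ five classes occur, with fixed spaces of dimensions $0,\dots,4$. Each negates a $W$-conjugate of $\frac12(\alpha_2+\alpha_5+\alpha_7)\in P\setminus Q$, the half sum of the simple roots of the anisotropic kernel. Since elements of $P\setminus Q$ are never orthogonal, $w$ and $-w$ cannot both occur. So all five classes modulo sign appear. The assertion for $\bE_7$ now follows from (\ref{star}) and Theorem \ref{criterion}.

\subsection{$\bG_2$, $\bF_4$, $\bB_4$ and $\bC_4$}\label{laws}
For a real place $v$, let $e_v(G)$ be the least common multiple of the orders of the commutators $[w,w']$, where $w$ occurs at $v$ and $w'\in W$. Suppose $\sF_1\subset M\sF_2$. For $g\in\sG_M$, the element $[c,g]^{e_v(G_2)}$ fixes $M\sF_2$, and so is killed by every member of $\Theta_1$. By Proposition \ref{adm}, $e_v(G_1)$ divides $e_v(G_2)$. Thus $\sF_1\sim\sF_2$ implies $e_v(G_1)=e_v(G_2)$.

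We have $e_v=1$ exactly for compact forms. This settles $\bG_2$, and gives the necessity for $\bB_2$. The list in Section \ref{classical} is valid also for $n=4$. It gives $e_v=2$ for $SO(8,1)$, and $e_v=6$ for $SO(7,2)$ and $Sp(3,1)$. In the other non-compact forms of $\bB_4$ and $\bC_4$, the signature $(1,1,1)$ or $(0,0,2)$ occurs, and $4\mid e_v$. For $\bF_4$ we have $e_v=6$ in real rank one, where only $-1$ and the negatives of one class of reflections occur, and $4\mid e_v$ in the split form.

It remains to rule out, in types $\bB_4$ and $\bC_4$, that $G_1$ is split at $v$ while $G_2$ is $SO(6,3)$ or $Sp(2,2)$. Let $\theta\in\Theta_1$ be generic over $M$, and put $O'=V\rtimes K_4$. The group $\bar W$ has trivial centre and unique minimal normal subgroup $V_e/\Delta$. Every chief factor of $W$ of order $4$ has centralizer $O'$. As in the proof of Proposition \ref{transfer}, Lemma \ref{chief} gives $\theta_j\in\Theta_2$ with
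\[ \textstyle\bigcap\ker\bar\theta_j\subset\ker\bar\theta,\qquad \theta_j^{-1}(O')=\theta^{-1}(O')=:N .\]
Let $\nu$ be a single sign change and $1\neq k\in K_4$. Choose $g\in\sG$ with $\theta(g)$ a $3$-cycle. Then $k'=[k,\theta(g)]$ is a non-trivial element of $K_4$, and $[k',\nu]\notin\Delta$.

For $SO(6,3)$, choose $\theta$ with $\theta(c)=k$, and $h\in N$ with $\theta(h)=\nu$. Then $\theta_j(c)\in O'$, and so $\theta_j(c)\in V$. Hence each $\theta_j$ maps $[[c,g],h]$ into $[V_e,O']=\Delta$, while $\theta$ does not.

For $Sp(2,2)$, choose $\theta(c)=\nu$ and $\theta(h)=k$. Then $\theta_j(c)\in O$. Hence each $\theta_j$ maps $[c,[h,g]]$ into $[O,O]=\Delta$, while $\theta$ does not. Both cases are contradictory.

\subsection{$\bB_2$}
Let $H\subset K^*/K^{*2}$ consist of the classes which are positive at the compact places of $G$. We must show that the commensurability class of $\sF=\sF(\Gamma)$ depends only on $H$.

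A generic lift is a pair $(K(\sqrt a),d)$ such that $a$ and $b=\Nm d$ are independent square classes. By Hilbert's Theorem 90, the square class of $d$ in $K^{(2)}$ depends only on $a$ and $b$. Call it $z(a,b)$, so that $K^{(2)}K_\theta=K^{(2)}(\sqrt{z(a,b)})$. It is multiplicative in $b$. It is also symmetric, by the classical identity for dihedral extensions: $d+\bar d+2\sqrt{\Nm d}=(d+\sqrt{\Nm d})^2/d$, and this element of $K(\sqrt b)$ has norm $(d-\bar d)^2\in aK^{*2}$.

Members of $\Theta(\Gamma)$ have $a,b\in H$. So $\sF$ lies in the field $\sF_H$ generated over $K^{(2)}$ by all $\sqrt{z(a,b)}$ with $a,b\in H$. Let $Z$ be the group of square classes of $K^{(2)}$ which become trivial in $K^{(2)}\sF$.

Suppose $a$ is totally positive and $b\in H$. The lift $-1$ occurs at every real place, and the signature $(1,1,0)$ at every non-compact one. Taking sums and using (\ref{star}), we see that $\bar\theta_\Sigma\in\sL(\Gamma)$. So $z(a,b)\in Z$ by Proposition \ref{suff}.

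Now let $(a,b)$ and $(a',b')$ be two pairs in $H$ for which $z$ is defined, with the same signs at all real places. Where $b<0$, both $a$ and $a'$ are positive. So there is a norm $b''$ from $K(\sqrt a,\sqrt{a'})$ with the same signs as $b$. By prescribing an odd valuation at an auxiliary prime, we may take it outside the group generated by $a,a',b,b'$. Then
\[ z(a,b)\equiv z(a,b'')\equiv z(a',b'')\equiv z(a',b')\pmod Z ,\]
because the successive quotients are $z(bb'',a)$, $z(aa',b'')$ (or $1$ if $a=a'$), and $z(b'b'',a')$. There are finitely many patterns of signs, so $\sF_H$ is finite over $K^{(2)}\sF$. By Lemma \ref{quad} it is finite over $\sF$, as required.

\section{Triality forms}\label{triality}

It remains to prove Theorem \ref{minusone}(1) for triality forms of $\bD_4$. Now $A=W(\bF_4)$, and we put $U=O/\Delta$. This module is self-dual under the commutator pairing $\langle\ ,\ \rangle$. Fix $\theta\in\Theta_1$. By symmetry and Lemma \ref{quad}, it suffices to show that $K_\theta\subset K^{(2)}\sF_2$.

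Through $\theta$, the group $U$ is a simple $\sG$-module (Section \ref{others}). Let $K(U)$ be its splitting field. Then $H^1(K(U)/K,U)=0$, since a normal subgroup of order $3$ acts without fixed vectors. Enlarge $\Sigma$ so that it contains the places dividing $2$ and those ramified in $K_\theta$. Add also, for each conjugacy class of $W$, a place where $G_2$ splits and $\theta$ is unramified with Frobenius in that class.

The use of a single auxiliary prime below follows the Scholz--Reichardt method for embedding problems.

\begin{lemma}\label{oneprime}
Let $\Sigma'\supset\Sigma$ be finite, and let $h_v\in H^1(K_v,U)$ be given for $v\in\Sigma'$. There is a class in $H^1(K,U)$ with these restrictions which is ramified at no more than one place outside $\Sigma'$.
\end{lemma}

\begin{proof}
Let $H$ be the finite group of classes unramified outside $\Sigma'$, and fix $0\neq u\in U$. Each non-zero $x\in H$ restricts to a surjection $\sG_{K(U)}\to U$. So every linear form on $H$ is $x\mapsto\langle u,x(g)\rangle$ for some $g\in\sG_{K(U)}$. By Chebotarev's theorem there is $w\notin\Sigma'$, split in $K(U)$, such that
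\[ \sum_{v\in\Sigma'}\inv_v(h_v\cup x)=\langle u,x(\mathrm{Fr}_w)\rangle=\inv_w(h_w\cup x)\qquad(x\in H),\]
where $h_w$ is $u$ times a ramified quadratic character. By Poitou--Tate duality, the family $(h_v)_{v\in\Sigma'\cup\{w\}}$, with $h_w$ altered by an unramified class, comes from a global class unramified elsewhere.
\end{proof}

For a cocycle $h$ in $U$, write $\bar\theta+h$ for the homomorphism $g\mapsto h(g)\bar\theta(g)$ to $\bar A$. Given $h_1,h_2,h_3$ and $I\subset\{1,2,3\}$, put $h_I=\sum_{i\in I}h_i$.

\begin{lemma}\label{cube}
For each $v\in\Sigma$ there are $h_1,h_2,h_3\in H^1(K_v,U)$ such that, for all $I\neq\emptyset$, $\bar\theta_v+h_I$ is the reduction of a lift occurring in $G_2$ over $K_v$.
\end{lemma}

\begin{proof}
If some twist of $\theta_v$ occurs, we take all $h_i=0$. This covers the archimedean places. Suppose that no twist occurs. Then $\kappa_v\neq1$, so $\ve(\sG_v)$ has order at most $2$. Choose coordinates in which $\theta_v=(E,d)$ has values in $W(\bB_4)$.

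Suppose $\Nm d\neq1$. No twist of $d$ is good in the sense of Lemma \ref{invisible}, so each square class of $K_v$ equals $d_i$ in some factor of odd degree. This forces $E=K_v^4$, with the $d_i$ running through a group of order $4$. Then $\Nm d=1$, a contradiction.

So $\ve$ is trivial on $\sG_v$. By triality we may choose the coordinates so that $\kappa_v$ kills $\Z^4$. Then every lift with $d\neq1$ occurs. Hence $d=1$, and every element of $K_v$ is a square in $E$. So $E$ is a biquadratic field, all its norms are squares, and $\theta_v$ has values in $O$.

In particular $\sG_v$ acts trivially on $U$. Take $h_1=\bar\theta_v$. Let $h_2,h_3$ be the images of cocycles in $V_e$ representing two independent classes of $E^*/E^{*2}$. If $1\notin I\neq\emptyset$, then $\bar\theta_v+h_I$ is the reduction of a lift $(E,d')$ with $d'\neq1$. If $1\in I$, it is a homomorphism to $V_e/\Delta$. This is the reduction of a lift $(K_v^4,d')$, and after a twist $d'\neq1$.
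\end{proof}

By Lemma \ref{oneprime}, choose global cocycles $h_1,h_2,h_3$ in turn, with these classes at $\Sigma$. We require that $h_i$ have trivial class at $w_1,\dots,w_{i-1}$, and be unramified outside $\Sigma$ and one new place $w_i$.

Lift $h_i$ to a map $\tilde h_i:\sG\to O$ by a section sending $0$ to $1$. Put $f_I=\big(\prod_{i\in I}\tilde h_i\big)\theta$, the product being taken in increasing order. Since $[O,O]=\Delta$ is central,
\begin{equation}\label{defect}
f_I(g)f_I(g')f_I(gg')^{-1}=\prod_{i\in I}c_i(g,g')\prod_{i,j\in I,\ j<i}c_{ij}(g,g').
\end{equation}
Here $c_i$ is a $2$-cocycle in $\Delta$ representing the obstruction to lifting $\bar\theta+h_i$ to $A$, and $c_{ij}$ represents $h_i\cup h_j$.

The Brauer classes of $c_i$ and $c_{ij}$ vanish at $\Sigma$, where every $\bar\theta+h_I$ lifts. They vanish at $w_1,\dots,w_{i-1}$, where $h_i$ is trivial. At all other places except $w_i$ they are unramified, and so vanish. By reciprocity they are zero. Thus there are maps $z_I:\sG\to\Delta$ such that each $\theta_I=z_If_I$ is a homomorphism. We take $z_\emptyset=1$.

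For $I\neq\emptyset$, twist $\theta_I$ by a global quadratic character so that it occurs in $G_2$ at every $v\in\Sigma$. We may also arrange that it is $W$-conjugate to $\theta_v$ at those $v\in\Sigma$ where $\theta_v$ itself occurs in $G_2$. These include the archimedean places, so $(\theta_I)_\Sigma$ is admissible. They also include the places chosen for the conjugacy classes of $W$, so $\theta_I$ is generic. Hence $\theta_I\in\Theta_2$.

Each index lies in four subsets $I$, and each pair in two. So (\ref{defect}) shows that $\chi=\prod_Iz_I$ is a quadratic character. Suppose $g$ is killed by the seven $\theta_I$ with $I\neq\emptyset$. Comparing $I=\{j\}$ with $I=\{i,j\}$ gives $h_i(g)=0$ for all $i$. Then $z_I(g)=\theta(g)\in\Delta$ for the seven sets $I$, and so $\theta(g)=\chi(g)$. Therefore $K_\theta\subset K_\chi\sF_2$. This completes the proof of Theorem \ref{minusone}. \qed

\end{document}
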